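# Finite Axiomatisations of Synchronous Kleene Algebra with Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronous Kleene algebra (SKA) extends Kleene algebra with a product for lock-step execution. Wagemaker et al. showed that its original axioms are incomplete, and restored completeness with a unique fixpoint rule, which excludes natural models. We give a finite least fixpoint axiomatisation that is complete for the language semantics, also in the presence of tests, and sound in every continuous model. It uses one auxiliary operator, and becomes purely equational with a second. We show that the original operators do not suffice: no finite set of universal sentences sound for continuous models completes SKA and, over two or more letters, neither does any finite set of valid equations. Our completeness proof also yields the theorem of Wagemaker et al. and settles their conjecture on tests.

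## 1 Introduction

*Kleene algebra* (KA) is a calculus for the control flow of sequential programs. Kozen's axioms describe iteration as a least fixpoint and prove all equations between regular languages [6]. Unlike the earlier axioms of Salomaa [14], which describe iteration as a unique fixpoint, they hold in every model where a loop is the supremum of its finite unfoldings. They can therefore be combined with assumptions about the programs at hand. Adding Boolean tests gives access to conditionals and while loops [9].

Prisacariu [12] introduced *synchronous Kleene algebra* (SKA) and its variant with tests (SKAT), where a product $\times$ runs two programs in lock-step. Wagemaker, Bonsangue, Kappé, Rot and Silva [16] showed that the axioms of SKA do not prove the valid equation $a^*\times a^*=a^*$. Their main theorem is that a Salomaa-style system, $\mathsf{SF_1}$, is sound and complete for the test-free language semantics. They conjecture that it remains complete with tests.

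The price is that $\mathsf{SF_1}$ fails in simple models, such as that of worst-case running times (Example 3.3). This raises the question whether SKA has a finite axiomatisation in the style of Kozen. We answer it in two parts.

First, we show that there is none in the original signature. No finite set of universal sentences that hold in all continuous SKAs is complete. Over two or more letters, it does not help to add finitely many equations valid for synchronous languages either.

Second, and this is our main result, one auxiliary operator governed by three equations is enough. The resulting least fixpoint system is sound in all continuous models and complete for SKA with tests. A second operator makes it purely equational. The proof isolates a single property of linear systems that implies completeness. The same property follows from one guarded rule in the original signature, which is derivable in $\mathsf{SF_1}$. In this way we recover the main theorem of [16] and prove the conjecture.

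Sections 2 and 3 recall KA and SKAT, and Section 4 proves the incompleteness result. Section 5 presents the new axioms, Section 6 derives the lock-step property from them, and Section 7 proves completeness. Sections 8 and 9 discuss related and further work.

## 2 Preliminaries

**Kleene algebra.** A *left-handed Kleene algebra* (LKA) is an idempotent semiring $(A,+,\cdot,0,1)$ with an operator $^*$ satisfying the unfolding and *left induction* axioms
$$1+ee^*=e^*,\qquad e+fg\le g\implies f^*e\le g,$$
where $e\le f$ abbreviates $e+f=f$. A *Kleene algebra* also satisfies their mirror images. We use the following result.

**Theorem 2.1 (Left-handed completeness [1, 8, 5]).** *Regular expressions that denote the same language have the same value in every LKA, under every interpretation of their letters.*

**Linear systems.** A *linear system* $(M,u)$ over an LKA consists of a matrix and a vector indexed by a finite set $Q$. A *solution* is a vector $x$ with $Mx+u\le x$.

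**Lemma 2.2.** *Every linear system has a least solution $x$, and $Mx+u=x$. The entries of $x$ are given by regular expressions in the entries of $M$ and $u$ that depend only on $Q$.*

*Proof.* This is the usual elimination argument. Pick $k\in Q$ and define the *reduced system* on $Q\setminus\{k\}$ by
$$M'_{ij}=M_{ij}+M_{ik}M_{kk}^*M_{kj},\qquad u'_i=u_i+M_{ik}M_{kk}^*u_k.$$
Extend its least solution by
$$x_k=M_{kk}^*\Big(u_k+\sum_{j\ne k}M_{kj}x_j\Big).\tag{1}$$
Unfolding gives $Mx+u=x$. By left induction, any solution satisfies (1) with $\ge$ in place of $=$. It therefore restricts to a solution of the reduced system, and lies above $x$. ∎

For languages we also use *Arden's lemma*: if no entry of $M$ contains the empty word, then exactly one vector satisfies $Mx+u=x$.

## 3 Synchronous Kleene Algebra

**Definition 3.1 ([12, 16]).** An *SKA* is a Kleene algebra with an associative, commutative operator $\times$ and a subset $S$ closed under $\times$, such that for all $e,f,g$ and all $\alpha,\beta\in S$:
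$$e\times(f+g)=e\times f+e\times g,\qquad e\times0=0,\qquad e\times1=e,$$
$$\alpha\times\alpha=\alpha,\qquad(\alpha e)\times(\beta f)=(\alpha\times\beta)(e\times f).$$
The last law is the *synchrony axiom*. An *SKAT* also has a subset $B$ of *tests*. This is a Boolean algebra under $+,\cdot,0,1$ and a complement, and for $p,q\in B$ it satisfies the *test axiom*
$$(pe)\times(qf)=pq(e\times f).$$
A *left-handed SKAT* is defined in the same way from an LKA.

Every SKA is an SKAT with $B=\{0,1\}$.

**Definition 3.2.** An SKA or SKAT is *continuous* if it is a complete lattice under $\le$, both $\cdot$ and $\times$ preserve arbitrary joins in each argument, and $e^*=\bigvee_k e^k$.

**Example 3.3.** Worst-case running times form a continuous SKA on $\mathbb N\cup\{-\infty,\infty\}$. Choice and $\times$ are maximum, and sequencing is addition. The zero $-\infty$ absorbs both products, and $S$ contains just the number one. For this $\alpha\in S$, the equation $g=\alpha g$ has the two solutions $-\infty$ and $\infty$. Hence the unique fixpoint rule of [16], recalled in Definition 5.5, fails here.

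### 3.1 A Language Model for SKAT

Fix a non-empty finite alphabet $\Sigma$ and a finite set $T$ of primitive tests. *Terms* are built from the letters of $\Sigma$ and the Boolean terms over $T$ (including $0$ and $1$) using $+,\cdot,\times,{}^*$. An *interpretation* in an algebra sends $\Sigma$ into $S$ and $T$ into $B$.

Let $\mathrm{At}$ be the set of *atoms*, that is, truth assignments on $T$. Let $\Gamma$ be the set of pairs $(\theta,U)$ with $\theta\in\mathrm{At}$ and $\emptyset\ne U\subseteq\Sigma$. A *guarded string* is a word in $\Gamma^*\mathrm{At}$, and its *head* is the first atom that it mentions. Two partial operations are defined on guarded strings:

- the *fusion* $(w\theta)\diamond w'=ww'$, if $w'$ has head $\theta$;
- the *product*, with $\theta\times w=w\times\theta=w$ if $w$ has head $\theta$, and $(\theta,U)w\times(\theta,V)w'=(\theta,U\cup V)(w\times w')$ if $w\times w'$ is defined.

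Lifting these to sets gives a continuous SKAT $\mathcal G$ of *guarded languages* [12]. Its unit is $\mathrm{At}$ and its tests are the subsets of $\mathrm{At}$. Its set $S$ consists of the languages $\{(\theta,U)\theta':\theta,\theta'\in\mathrm{At}\}$, one for each $U$. We write $K^\circledast$ for its star.

The semantics $[\![e]\!]\in\mathcal G$ sends $a\in\Sigma$ to the element of $S$ given by $U=\{a\}$, and a test to the set of atoms satisfying it.

When $T=\emptyset$, guarded strings are just words over the non-empty subsets of $\Sigma$. Then $\mathcal G$ is the algebra $\mathcal L_\Sigma$ of *synchronous languages* used in [16].

## 4 Incompleteness of Finite Extensions of SKA

In this section there are no tests. We consider additional axioms written with the operators of SKA, a predicate for $S$, and the letters of $\Sigma$ as constants in $S$. They may be of two kinds:

- **(C)** a universal first-order sentence true in every continuous SKA, under every interpretation;
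- **(L)** an equation true in $\mathcal L_\Sigma$, whose variables range over the whole carrier or over $S$.

Kind (C) covers the axioms of SKA and every other Horn rule sound for continuous models. Fix $a\in\Sigma$. We show that finitely many such axioms cannot prove all of the equations
$$(a^k)^*\times(a^k)^*=(a^k)^*.\tag{$E_k$}$$

### 4.1 Countermodels

Identify the word $a^i$ with the number $i$. Languages over $a$ then become subsets of $\mathbb N$, with
$$K\cdot L=\{i+j:i\in K,j\in L\},\qquad K\times L=\{\max(i,j):i\in K,j\in L\}.$$
In particular, every $E_k$ holds in $\mathcal L_\Sigma$.

Fix $n\ge1$. Call $K\subseteq\mathbb N$ *sparse* if it contains no infinite arithmetic progression with difference in $\{1,\dots,n\}$. The following observation is used throughout.

> $(\ast)$ If $K$ is not sparse and $L\neq\emptyset$, then none of $K\cup L$, $K\cdot L$, $K\times L$ and $K^*$ is sparse.

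Put $\dagger=\mathbb N$. Let $\overline K=K$ if $K$ is sparse, and $\overline K=\dagger$ otherwise.

**Definition 4.1.** The carrier of $\mathcal M_n$ consists of the sparse sets and $\dagger$. Each operator is the language operator followed by $K\mapsto\overline K$, except that $K\times L=\dagger$ when $K$ and $L$ are both infinite. We take $S=\{\{1\},\dagger\}$, interpret $a$ as $\{1\}$, and interpret every other letter as $\dagger$.

This structure arises from the countermodel of [16] by merging its extra element with all languages that are not sparse. For $k>n$ the set $k\mathbb N$ is sparse and infinite, so $\mathcal M_n$ refutes $E_k$. We show next that it satisfies all small axioms of either kind.

### 4.2 Universal Sentences

We embed small pieces of $\mathcal M_n$ into continuous algebras, in which a language carries a bounded weight.

For $\tau\ge1$, let $\mathcal N_\tau$ consist of a least element $\bot$, a greatest element $\dagger$, and the pairs $(K,\mu)$ with $K$ non-empty and sparse and $\mu\in\{0,\dots,\tau\}$. Pairs are ordered componentwise. By convention, a pair whose first component is not sparse is read as $\dagger$. The sum is the join, and
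$$(K,\mu)\cdot(L,\nu)=(K\cdot L,\ \min(\mu+\nu,\tau)),$$
$$(K,\mu)\times(L,\nu)=\begin{cases}\dagger&\text{if }\mu=\nu=\tau,\\(K\times L,\ \max(\mu,\nu))&\text{otherwise.}\end{cases}$$
For both products, $\bot$ absorbs everything and $\dagger$ absorbs everything except $\bot$. The unit is $(\{0\},0)$, and $S=\{(\{1\},0),\dagger\}$. The star is the join of the powers. Thus $(K,\mu)^*$ is $(K^*,0)$ if $\mu=0$, and $(K^*,\tau)$ otherwise.

**Lemma 4.2.** *$\mathcal N_\tau$ is a continuous SKA.*

*Proof.* A non-empty family of pairs has the join $(\bigcup K_i,\max\mu_i)$, so we have a complete lattice. By $(\ast)$, the convention may be applied once, at the end of a computation.

Apart from the exception $\mu=\nu=\tau$, the products are computed componentwise. In each component they are associative, commutative and unital, and they preserve non-empty joins. The exception respects these laws:

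- a product of three pairs meets it exactly when at least two have weight $\tau$, whatever the bracketing;
- the unit has weight less than $\tau$;
- a join has weight $\tau$ exactly when one of its members does.

The cases involving $\bot$ or $\dagger$ follow from absorption, and $S$ is clearly a semilattice.

Multiplication by $(\{1\},0)$ does not change weights, so the synchrony axiom holds when $\alpha=\beta=(\{1\},0)$. If $\alpha$ or $\beta$ is $\dagger$, then both sides of that axiom are $\bot$ when $e$ or $f$ is $\bot$, and $\dagger$ otherwise. Finally, the star axioms hold because $\cdot$ preserves all joins. ∎

**Lemma 4.3.** *If $n>2\cdot4^m$, then $\mathcal M_n$ satisfies every sentence of kind (C) with at most $m$ distinct subterms.*

*Proof.* Fix a valuation in $\mathcal M_n$, and let $V$ be the set of values of the subterms. Let $D$ be the set of maxima of the finite non-empty members of $V$, so that $|D|\le m$.

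By Dirichlet's simultaneous approximation theorem, there is an integer $q$ with $1\le q\le4^m$ such that $qd/n$ is within $1/4$ of an integer for every $d\in D$. Put $\varphi(d)=\lfloor qd/n+1/2\rfloor$. Then:

- $\varphi$ is monotone, and $\varphi(0)=\varphi(1)=0$ because $q/n<1/2$;
- $\varphi(d)>0$ for $d>n$;
- $\varphi(d+d')=\varphi(d)+\varphi(d')$ whenever $d,d',d+d'\in D$, since the two sides are integers at distance at most $3/4$.

Choose $\tau\ge1$ greater than all $\varphi(d)$ with $d\in D$. Define $\iota:V\to\mathcal N_\tau$ by $\iota(\emptyset)=\bot$ and $\iota(\dagger)=\dagger$, and for the other sets by
$$\iota(K)=\begin{cases}(K,\varphi(\max K))&\text{if $K$ is finite,}\\(K,\tau)&\text{if $K$ is infinite.}\end{cases}$$
Interpret $a$ in $\mathcal N_\tau$ as $(\{1\},0)$, and the other letters as $\dagger$. The map $\iota$ is injective, preserves the constants, and preserves and reflects membership of $S$.

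We claim that $\iota$ preserves each operation whose arguments and result lie in $V$. This is immediate if an argument is $\emptyset$ or $\dagger$. For the other arguments, weight $\tau$ means precisely that the set is infinite. So the exceptional cases of $\times$ in the two structures correspond. Outside these cases the first components agree, and a result that is not sparse gives $\dagger$ on both sides. It remains to compare the weights of sparse results.

- For $+$, $\cdot$ and $\times$ with an infinite argument, the result is infinite and both weights are $\tau$.
- For $+$ and $\times$ with finite arguments, use the monotonicity of $\varphi$. For $\cdot$, use its additivity.
- For the star, the case $K=\{0\}$ is clear. Otherwise $K^*$ is infinite. As it is sparse, every positive element of $K$ exceeds $n$. Hence $\iota(K)$ has positive weight, and $\iota(K)^*$ has weight $\tau$.

The atomic formulas of the sentence thus have the same truth values under the valuation and under its image. By Lemma 4.2, the sentence holds in $\mathcal N_\tau$, so the valuation satisfies it. ∎

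### 4.3 Equations

Equations of kind (L) need a separate argument, since they need not hold in all continuous SKAs. Write $|t|$ for the number of nodes in the syntax tree of $t$.

**Lemma 4.4.** *Let $|\Sigma|\ge2$. Then $\mathcal M_n$ satisfies every equation $s=r$ of kind (L) with $|s|,|r|\le n$.*

*Proof.* Fix a letter $b\neq a$ and a valuation in $\mathcal M_n$. Inside words, we write $a$ and $b$ for $\{a\}$ and $\{b\}$.

*Preparation.* Substitute $0$, $1$ or $a$ for each variable with value $\emptyset$, $\{0\}$ or $\{1\}$, respectively. Simplify using the unit and absorption laws for $0$ and the law $0^*=1$, all of which hold in both structures. The equation is still of kind (L), and its sides have not grown. Each side is now $0$ or free of $0$. A term free of $0$ is non-empty when its variables are, so we may assume that both sides are free of $0$.

Call a variable or letter *absorbing* if its value is $\dagger$. In $\mathcal L_\Sigma$, give the absorbing variables the value $\{b\}$ and the others their values as languages over $a$. A side then contains a word outside $a^*$ exactly when it contains an absorbing symbol. So either both sides contain such a symbol, and both equal $\dagger$ in $\mathcal M_n$, or neither does. We may therefore assume that $a$ is the only letter that occurs, that no variable is restricted to $S$, and that each variable has a sparse value containing a positive number.

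Let $v_0(t)\subseteq\mathbb N$ be the value of $t$ computed with the ordinary language operators. Then $v_0(s)=v_0(r)$. Call $t$ *divergent* if it has a subterm $t_1\times t_2$ with $v_0(t_1)$ and $v_0(t_2)$ both infinite. By $(\ast)$ and induction, the value of $t$ in $\mathcal M_n$ is $\dagger$ if $t$ is divergent, and $\overline{v_0(t)}$ otherwise.

If $v_0(s)$ is not sparse, both sides equal $\dagger$. So assume that it is sparse. By $(\ast)$, $v_0(t)$ is then sparse for every subterm $t$ of $s$ or $r$. It remains to prove that $s$ is divergent if and only if $r$ is.

*A second valuation.* We detect divergence in $\mathcal L_\Sigma$. Put
$$P=2n+1,\qquad \Lambda=3n+2,\qquad X=\{ab^\ell:0\le\ell\le\Lambda\}.$$
Let $v_1$ send a variable to $X$ if its original value is finite, and to $X^*$ otherwise. Then $v_1(s)=v_1(r)$.

Below, $t$ ranges over the subterms of $s$ and $r$. By induction, $v_1(t)$ contains a word of length at most $|t|$, and all its non-empty words begin with $a$.

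*Claim 1. If $t$ contains a variable, there are words $y,y'$ with $|yy'|\le|t|$ such that $yb^\ell y'\in v_1(t)$ for all $0\le\ell\le\Lambda-|t|$.*

For a variable, take $y=a$ and $y'$ empty. Sums and stars inherit the words of an argument. For $\cdot$ and $\times$, let $y,y'$ belong to an argument containing a variable, and let $w$ be a shortest word of the other argument. In a concatenation, attach $w$ to $y$ or $y'$. In a product, use
$$(yb^{|w|+\ell}y')\times w=\big((yb^{|w|})\times w\big)\,b^\ell y'.$$

Call a language *wide* if, for every set $J$ of $n$ consecutive residues modulo $P$, there is a $k$ with the following property. For each $k'\ge k$, some word of the language has $b$ at every position $i\in[k,k']$ whose residue is outside $J$.

*Claim 2. If $v_0(t)$ is infinite, then $v_1(t)$ is wide.*

Suppose that $L$ contains words $yb^\ell y'$ and $yb^{\ell+1}y'$ of lengths $P$ and $P+1$, with $|yy'|\le n$. Concatenate $j$ copies of the longer word and then arbitrarily many copies of the shorter. In the periodic part, the letters other than $b$ lie within $n$ consecutive residues, and increasing $j$ by one shifts these residues by one. Hence $L^*$ is wide.

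This proves the claim for variables. By Claim 1, it also proves it for $t=t_1^*$ when $t_1$ contains a variable. If $t_1$ contains no variable and $v_0(t_1^*)$ is infinite, then $t_1$ contains $a$. An induction then gives an element of $v_0(t_1)$ between $1$ and $|t_1|\le n$, which contradicts the sparseness of $v_0(t_1^*)$.

For a binary operator, one argument has an infinite value. Wideness is preserved by union, concatenation and product with a non-empty language: fix a word of that language, shift $J$ if necessary, and increase $k$.

*Claim 3. If $v_0(t)$ is finite, the number of letters $b$ in the words of $v_1(t)$ is bounded.*

This holds for constants and variables. For a binary operator, both arguments have finite values, since both are non-empty. The number of letters $b$ in $ww'$ or $w\times w'$ is at most the total number in $w$ and $w'$. If $t=t_1^*$, then $v_0(t_1)=\{0\}$. So $t_1$ contains no variable, and $b$ does not occur at all.

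Let $\zeta(w)$ be the greatest number of letters $b$ in a factor of $w$ that avoids the letter $a$. Here $\{a,b\}$ counts as neither $a$ nor $b$.

*Claim 4. The term $t$ is divergent if and only if $\zeta$ is unbounded on $v_1(t)$.*

Suppose that $v_0(t_1)$ and $v_0(t_2)$ are infinite. Choose disjoint sets $J_1,J_2$ of $n$ consecutive residues, so that one residue lies outside both. By Claim 2 we find $w_1\in v_1(t_1)$ and $w_2\in v_1(t_2)$, and an arbitrarily long interval on which $w_i$ has $b$ at all residues outside $J_i$.

At every position of this interval at least one of the two words has $b$, so $w_1\times w_2$ avoids $a$ there. At one position in every $P$, both have $b$, and so does their product. Thus $\zeta$ is unbounded on $v_1(t_1\times t_2)$. It stays unbounded on every enclosing term, because $\zeta$ cannot decrease under concatenation and $\zeta(w\times w')\ge\zeta(w)-|w'|$.

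For the converse, use induction on non-divergent $t$. Constants, variables and sums are clear. Since non-empty words begin with $a$, we have $\zeta(ww')=\max(\zeta(w),\zeta(w'))$. This handles concatenation and star.

If $t=t_1\times t_2$, we may assume that $v_0(t_1)$ is finite. Take $w\in v_1(t_1)$ and $w'\in v_1(t_2)$. Among the first $|w|$ positions, $w\times w'$ has $b$ only where $w$ does. After these positions it agrees with $w'$. So $\zeta(w\times w')$ is at most $\zeta(w')$ plus the number of letters $b$ in $w$, and Claim 3 bounds the latter.

As $v_1(s)=v_1(r)$, Claim 4 completes the proof. ∎

**Theorem 4.5 (Incompleteness).** *Let $\Phi$ be a finite set of axioms, each of kind (C) or (L). If $|\Sigma|\ge2$, then for all sufficiently large $k$ the valid equation $E_k$ does not follow from SKA and $\Phi$. If all axioms in $\Phi$ are of kind (C), this also holds for $|\Sigma|=1$.*

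*Proof.* Add the finitely many axioms of SKA, which are of kind (C), to $\Phi$. By Lemmas 4.3 and 4.4, $\mathcal M_n$ satisfies $\Phi$ when $n$ is large enough. It refutes $E_k$ for every $k>n$. ∎

The second letter is necessary for axioms of kind (L).

**Proposition 4.6.** *For $\Sigma=\{a\}$, SKA together with the valid law $x\times y\le x+y$ is complete.*

*Proof.* Fix a model. For regular $K\subseteq a^*$, let $[K]$ be the value of any regular expression for $K$ (Theorem 2.1). It suffices to show that $[K]\times[L]=[K\times L]$ for non-empty regular $K,L$.

If $K$ is finite, this follows from distributivity and the synchrony axiom, by induction on the length of a word of $K$. In general, choose $k$ greater than the lengths of the shortest words of $K$ and $L$. Write $K=K_0\cup a^kK_1$ and $L=L_0\cup a^kL_1$, where $K_0,L_0$ consist of the words shorter than $k$. Then
$$[K]\times[L]=[K_0\times L]+[K\times L_0]+a^k([K_1]\times[L_1]).$$
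The last summand is at most $[a^kK_1]+[a^kL_1]$. It is absorbed by the other two, since $a^kK_1\subseteq K\times L_0$ and $a^kL_1\subseteq K_0\times L$. The same computation in $\mathcal L_\Sigma$ gives $K\times L=(K_0\times L)\cup(K\times L_0)$. ∎

## 5 New Axiomatisations

We now allow tests again. Theorem 4.5 suggests two ways to obtain a finite complete system: extend the signature, or admit a rule that fails in some continuous models. Our main system takes the first.

**Definition 5.1.** The system $\mathsf{SKAT_R}$ consists of the axioms of left-handed SKAT and the following laws for a ternary operator $R$:
$$R(e,f,g)\le e,\qquad R(e,f,g)\times f\le g,\qquad h\le R(e+h,\ f,\ g+h\times f).$$

These three laws are equations. They say exactly that *$R(e,f,g)$ is the greatest $h\le e$ with $h\times f\le g$*. Indeed, for any such $h$, the third law reads $h\le R(e,f,g)$.

Following Pratt [11], we can also eliminate the one remaining implication.

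**Definition 5.2.** The system $\mathsf{SKAT_E}$ is obtained from $\mathsf{SKAT_R}$ by replacing left induction with the following laws for a binary operator $/$:
$$(g/f)f\le g,\qquad h\le(g+hf)/f,\qquad f^*\le(f+h)^*,\qquad(g/g)^*\le g/g.$$

**Lemma 5.3.** *Every model of $\mathsf{SKAT_E}$ is a model of $\mathsf{SKAT_R}$. Every continuous SKAT can be expanded to a model of $\mathsf{SKAT_E}$.*

*Proof.* If $e+fg\le g$, then $f\le g/g$. Hence $f^*\le(g/g)^*\le g/g$, and $f^*e\le(g/g)g\le g$.

In a continuous SKAT, put
$$R(e,f,g)=\bigvee\{h\le e:h\times f\le g\},\qquad g/f=\bigvee\{h:hf\le g\}.$$
By continuity, both joins belong to the sets that define them. The last law of Definition 5.2 holds because $(g/g)^kg\le g$ for all $k$. ∎

The second way needs only one rule and no new operator.

**Definition 5.4.** The system $\mathsf{SKAT_G}$ consists of the axioms of left-handed SKAT and the following rule, for $\alpha\in S$:
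$$g\le\alpha fg+e\implies g\le(\alpha f)^*e.\tag{G}$$

Finally, we recall the system of [16]. Its extension with tests is not spelled out there, and we use the evident one.

**Definition 5.5.** The system $\mathsf{SF_1}$ has the equational axioms of SKA and the law $(e+1)^*=e^*$. It has an operator $H$ that commutes with $0,1,+,\cdot,\times,{}^*$ and sends each $\alpha\in S$ to $0$. Its *unique fixpoint rule* is
$$H(f)=0\ \wedge\ e+fg=g\implies f^*e=g.$$
The system $\mathsf{SF_1T}$ adds a Boolean algebra of tests, the test axiom, and $H(p)=p$ for tests $p$. In $\mathcal G$ we put $H(L)=L\cap\mathrm{At}$.

**Lemma 5.6 (Soundness).** *The algebra $\mathcal G$ is a model of all four systems $\mathsf{SKAT_R}$, $\mathsf{SKAT_E}$, $\mathsf{SKAT_G}$ and $\mathsf{SF_1T}$.*

*Proof.* The first two are covered by Lemma 5.3. If $K\cap\mathrm{At}=\emptyset$ and $L\subseteq(K\diamond L)\cup L'$, then $L\subseteq K^\circledast\diamond L'$, by induction on the length of strings. This gives (G) and, together with left induction, the unique fixpoint rule. The equations for $H$ and the law $(e+1)^*=e^*$ are immediate. ∎

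## 6 The Lock-Step Property

Throughout this section we work in a left-handed SKAT. A *step* is a finite sum of elements $p\alpha$ with $p\in B$ and $\alpha\in S$. If $s,s'$ are steps, then so is $s\times s'$. By distributivity and the test and synchrony axioms,
$$(se)\times(s'f)=(s\times s')(e\times f),\qquad p\times f=pf\quad(p\in B).\tag{2}$$

A *step system* is a linear system $(M,u)$ in which the entries of $M$ are steps and those of $u$ are tests. Let $(M,u)$ and $(N,v)$ be step systems with least solutions $x$ and $y$. Their *product system* $(M\otimes N,w)$ is indexed by pairs, with
$$(M\otimes N)_{ij,i'j'}=M_{ii'}\times N_{jj'},\qquad w_{ij}=u_iy_j+v_jx_i.$$
For vectors, we write $(r\otimes y)_{ij}=r_i\times y_j$.

**Lemma 6.1.** *For every vector $r$,*
$$(Mr+u)_i\times y_j=u_iy_j+v_j(Mr+u)_i+\big((M\otimes N)(r\otimes y)\big)_{ij}.$$
*In particular, $x\otimes y=(M\otimes N)(x\otimes y)+w$.*

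*Proof.* Since $y=Ny+v$, the left side equals $u_i\times y_j+(Mr)_i\times v_j+(Mr)_i\times(Ny)_j$. Apply (2), and note that $v_ju_i\le u_iy_j$. For the second statement take $r=x$. ∎

So $x\otimes y$ always solves the product system. What SKA cannot prove is that it is the least solution.

**Definition 6.2.** A left-handed SKAT has the *lock-step property* if, for any two step systems, $x\otimes y$ is the least solution of their product system.

**Lemma 6.3.** *Every model of $\mathsf{SKAT_R}$ has the lock-step property.*

*Proof.* Let $z$ be a solution of the product system. For each $i$, there is a greatest $r_i$ such that
$$r_i\le x_i\quad\text{and}\quad r_i\times y_j\le z_{ij}\ \text{ for all }j.\tag{3}$$
To obtain it, start from $x_i$ and apply $R(-,y_j,z_{ij})$ once for each $j$. This works because each constraint is downward closed.

Put $c=Mr+u$. Then $c\le Mx+u=x$. By Lemma 6.1 and (3),
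$$c_i\times y_j\le u_iy_j+v_jx_i+\big((M\otimes N)z\big)_{ij}\le z_{ij}.$$
Thus $c_i$ also satisfies (3), and so $c\le r$. This says that $r$ solves $(M,u)$. Hence $x\le r$, and $x_i\times y_j\le z_{ij}$ for all $i,j$. ∎

**Lemma 6.4.** *Every model of $\mathsf{SKAT_G}$ has the lock-step property.*

*Proof.* Let $I$ be the set of finite sums of elements $f\alpha h$ with $\alpha\in S$. It contains all steps, and is closed under sums and under multiplication by arbitrary elements on either side. We first show that, for $d\in I$,
$$g\le dg+e\implies g\le d^*e.\tag{4}$$
We use induction on the number of summands of $d$, and regular identities are supplied by Theorem 2.1. The case $d=0$ is trivial.

If $d=f\alpha h$, put $g'=\alpha hg$. Then $g'\le\alpha hfg'+\alpha he$, so (G) gives $g'\le(\alpha hf)^*\alpha he$. Therefore
$$g\le fg'+e\le f(\alpha hf)^*\alpha he+e=d^*e.$$

If $d=d_1+d_2$, where $d_1$ is a single summand, the previous case gives $g\le d_1^*d_2g+d_1^*e$. The element $d_1^*d_2\in I$ has fewer summands than $d$. Hence $g\le(d_1^*d_2)^*d_1^*e=d^*e$.

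Now let $(C,w)$ be a linear system with all entries of $C$ in $I$, and suppose that $z\le Cz+w$. We claim that $z$ lies below the least solution. Pick an index $k$. By (4),
$$z_k\le C_{kk}^*\Big(w_k+\sum_{j\ne k}C_{kj}z_j\Big).$$
Substituting this bound shows that the restriction $z'$ of $z$ satisfies $z'\le C'z'+w'$ for the reduced system. The entries of $C'$ are again in $I$. The claim follows from (1) by induction on the number of indices.

Finally, apply the claim to $C=M\otimes N$ and $z=x\otimes y$, using Lemma 6.1. ∎

## 7 Completeness

Fix a left-handed SKAT $\mathcal A$ with the lock-step property, and an interpretation in it. Give an atom $\theta$ the value $[\theta]$ of the corresponding product of literals. These values are pairwise disjoint tests with sum $1$. Give $(\theta,U)\in\Gamma$ the value $[\theta]\alpha_U$, where $\alpha_U\in S$ is the $\times$-product of the values of the letters in $U$.

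By Theorem 2.1, every regular language $L$ over the alphabet $\Gamma\cup\mathrm{At}$ now has a well-defined value $[L]\in\mathcal A$. The map $[-]$ preserves union, ordinary concatenation (written as juxtaposition) and ordinary star. By Lemma 2.2, it sends the least solution of a system with regular entries to the least solution of the image system.

An *automaton* is a system $(M,u)$ of languages with $M_{ij}\subseteq\Gamma$ and $u_i\subseteq\mathrm{At}$. Its image under $[-]$ is a step system. Every regular set of guarded strings is a component of the least solution of an automaton, whose indices are the finitely many quotients of that set by words in $\Gamma^*$.

**Lemma 7.1.** *Let $K,L$ be regular sets of guarded strings. Then $K\diamond L$, $K^\circledast$ and $K\times L$ are regular, and*
$$[K\diamond L]=[K][L],\qquad[K^\circledast]=[K]^*,\qquad[K\times L]=[K]\times[L].$$

*Proof.* *Fusion.* Let $L^\theta$ be the set of strings in $L$ with head $\theta$. Splitting $L$ according to its first symbol shows that $[\theta][L]=[L^\theta]$. Let $K_\theta=\{w:w\theta\in K\}$. Then $K\diamond L=\bigcup_\theta K_\theta L^\theta$ is regular, and
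$$[K][L]=\sum_\theta[K_\theta][\theta][L]=\sum_\theta[K_\theta][L^\theta]=[K\diamond L].$$

*Star.* Let $(M,u)$ be an automaton with least solution $(K_i)_i$ and $K_0=K$. Put $Z_i=K_i\diamond K^\circledast$ and
$$\widehat M_{ij}=M_{ij}\cup\{(\theta,U)\in M_{0j}:\theta\in u_i\}.$$
Since $K^\circledast=\mathrm{At}\cup\bigcup_jM_{0j}Z_j$, we have $Z=\widehat MZ\cup u$. By Arden's lemma, $Z$ is the least solution of $(\widehat M,u)$. In particular $K^\circledast=\mathrm{At}\cup Z_0$ is regular.

Put $z_i=[K_i][K]^*$. We have $[\widehat M_{ij}]=[M_{ij}]+[u_i][M_{0j}]$, and
$$[u_i]+\sum_j[M_{ij}]z_j\le z_i,\qquad[u_i]\sum_j[M_{0j}]z_j\le[K_i][K][K]^*\le z_i.$$
So $z$ solves the image of $(\widehat M,u)$, and $[Z_0]\le z_0$. This gives $[K^\circledast]\le1+[K][K]^*=[K]^*$. Conversely, the fusion case gives $1+[K][K^\circledast]=[K^\circledast]$, so $[K]^*\le[K^\circledast]$ by left induction.

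*Product.* Let $(N,v)$ be an automaton with least solution $(L_j)_j$ and $L_0=L$. Put
$$C_{ij,i'j'}=\{(\theta,U\cup V):(\theta,U)\in M_{ii'},\ (\theta,V)\in N_{jj'}\},$$
$$W_{ij}=(u_i\diamond L_j)\cup(v_j\diamond K_i).$$
By the definition of $\times$ on strings, the vector $Y_{ij}=K_i\times L_j$ satisfies $Y=CY\cup W$. By Arden's lemma it is the least solution of $(C,W)$, and hence it is regular.

The test axiom and the semilattice laws give $[C_{ij,i'j'}]=[M_{ii'}]\times[N_{jj'}]$. The fusion case gives $[W_{ij}]=[u_i][L_j]+[v_j][K_i]$. So the image of $(C,W)$ is the product system of the images of the two automata. Its least solution is $([Y_{ij}])_{ij}$. By the lock-step property, its least solution is also $([K_i]\times[L_j])_{ij}$. ∎

**Proposition 7.2.** *If $[\![e]\!]=[\![f]\!]$, then $e=f$ holds in every left-handed SKAT with the lock-step property, under every interpretation.*

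*Proof.* We show by induction that $[\![e]\!]$ is regular and that its image under $[-]$ is the value of $e$. A Boolean term is the sum of the atoms that satisfy it. For a letter $a$, the image is $\sum_{\theta,\theta'}[\theta]\alpha_{\{a\}}[\theta']=\alpha_{\{a\}}$. Sums are immediate, and the other cases are Lemma 7.1. ∎

To treat $\mathsf{SF_1T}$, consider its *term algebra*, consisting of the terms (now allowed to contain $H$) modulo provable equality.

**Lemma 7.3.** *The term algebra of $\mathsf{SF_1T}$ is a model of $\mathsf{SKAT_G}$, and every term is provably equal to one without $H$.*

*Proof.* We show by induction that every term is provably of the form $p+d$, with $p$ a Boolean term and $H(d)=0$. Note that then $H(p+d)=p$.

Tests, letters and sums are immediate. For the two products, expand by distributivity. The summand $pq=p\times q$ is a test, and $H$ sends the other summands to $0$. For the star,
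$$(p+d)^*=(p+d+1)^*=(d+1)^*=d^*=1+dd^*,$$
and $H(dd^*)=0$. Finally, each term $H(e)$ is provably a test. This completes the induction and eliminates $H$.

For left induction, suppose that $e+fg\le g$, and write $f=p+d$ as above. Then $g+dg=g$. The unique fixpoint rule gives $g=d^*g\ge d^*e=f^*e$.

For (G), put $d=\alpha f$, so that $H(d)=0$, and suppose that $g\le dg+e$. Let $g'=d^*(g+e)$. Then $g'=g+e+dg'$. In particular $g\le g'$, so $g\le dg'+e$, and hence $g'=e+dg'$. The unique fixpoint rule gives $g\le g'=d^*e$. ∎

We can now state the main result.

**Theorem 7.4 (Soundness and Completeness).** *For all SKAT terms $e,f$, the following are equivalent:*

1. $[\![e]\!]=[\![f]\!]$;
2. *$e=f$ is provable in the least fixpoint system $\mathsf{SKAT_R}$;*
3. *$e=f$ is provable in the purely equational system $\mathsf{SKAT_E}$;*
4. *$e=f$ holds in every continuous SKAT;*
5. *$e=f$ is provable in $\mathsf{SKAT_G}$;*
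6. *$e=f$ is provable in $\mathsf{SF_1T}$.*

*The equivalence of 1 and 6 also holds for terms containing $H$.*

*Proof.* By Lemma 6.3 and Proposition 7.2, 1 implies 2. By Lemma 5.3, 2 implies 3 and 3 implies 4. Since $\mathcal G$ is continuous, 4 implies 1.

By Lemma 6.4 and Proposition 7.2, 1 implies 5. By Lemma 7.3, 5 implies 6, and by Lemma 5.6, 6 implies 1. For terms containing $H$, first eliminate $H$ using Lemma 7.3. This preserves the semantics by Lemma 5.6. ∎

For $T=\emptyset$, the equivalence of 1 and 6 is the main theorem of [16]. For arbitrary $T$, it is the conjecture made there.

**Remark 7.5.** Theorem 7.4 shows that the restrictions in Theorem 4.5 are needed. The existence of a greatest $h\le e$ with $h\times f\le g$ is a single first-order sentence in the original signature. It holds in all continuous SKAs and completes SKA, so "universal" cannot be dropped from (C). Rule (G) shows that "equation" cannot be relaxed to "Horn formula" in (L).

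Completeness extends to hypotheses of the form $r=0$, which encode Hoare triples. The argument adapts the one for KA and its extension with tests [3, 9]. Let $\top$ be the star of the sum of all products of non-empty sets of letters, so that $[\![\top]\!]$ contains all guarded strings.

**Corollary 7.6.** *Put $r'=\top(r\times\top)\top$. The implication $r=0\Rightarrow e=f$ holds in all continuous SKATs if and only if it is provable in $\mathsf{SKAT_R}$, if and only if $[\![e+r']\!]=[\![f+r']\!]$.*

*Proof.* If the two languages are equal, then $e+r'=f+r'$ is provable. Since $r=0$ implies $r'=0$, the implication is provable. A provable implication holds in all continuous SKATs by Lemma 5.3.

Now suppose that the implication holds in all continuous SKATs. The set $I=[\![r']\!]$ consists of the strings with a guarded factor obtained from a string of $[\![r]\!]$ by enlarging its sets of letters. It is closed under fusion and product with arbitrary strings. Hence identifying $K$ and $L$ when $K\cup I=L\cup I$ gives a continuous quotient of $\mathcal G$. In this quotient $r=0$, so $[\![e]\!]\cup I=[\![f]\!]\cup I$. ∎

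## 8 Related Work

SKA, SKAT and their language models are due to Prisacariu [12]. Broda et al. [2] decide language equivalence for both using partial derivatives. The closest work is that of Wagemaker et al. [16], whose countermodel is the starting point for Definition 4.1. They observe that adding $\alpha^*\times\alpha^*=\alpha^*$ would not make SKA complete. Theorem 4.5 extends this observation to every finite set of valid equations over two or more letters. Like them, we reduce completeness to linear systems. Rule (G) is a variant of Salomaa's rule [14], with the side condition built into the syntax.

Redko [13] and Conway [4] showed that regular languages have no finite equational basis. Theorem 4.5 is a different statement, since it holds in the presence of Kozen's implications, which remove that obstacle. The use of words of adjustable length to probe a parallel operator in Lemma 4.4 resembles a technique used for shuffle by Tschantz [15].

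The idea of trading induction rules for residuals comes from Pratt's action algebras [11]. Kozen [7] added meets so that these algebras can handle matrices. Our operator $R$ combines a meet with a residual of $\times$ for a similar purpose, namely to construct the invariant in Lemma 6.3. The treatment of atoms in Section 7 follows Kozen and Smith [9].

Mulder, Pous and Wagemaker [10] give a general language-theoretic description of the laws of continuous algebras, in a syntax with arbitrary least fixpoints. They derive completeness theorems for commutative KA, bi-KA and tree languages under various hypotheses. We are not aware of an earlier finite axiomatisation of SKA that is both complete and sound for continuous models.

## 9 Conclusions and Further Work

Synchronous Kleene algebra with tests has a finite, complete axiomatisation that holds in all continuous models. One auxiliary operator suffices for a least fixpoint system, and two suffice for a purely equational one. Without auxiliary operators, no finite universal system has these properties. The same completeness argument covers $\mathsf{SF_1}$ and its extension with tests.

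As in [16], our completeness theorems interpret letters in the semilattice $S$. We leave open the axiomatisation of equations whose variables range over arbitrary synchronous languages. We also do not know whether a residual of $\times$ alone, without meets, could replace $R$.
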